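\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\mt}{\widetilde\mu}
\newcommand{\Dch}{\mathsf D^{\mathrm{ch}}(\Mt)}
\newcommand{\DR}{\mathcal D^{\mathrm{ch}}(\mathfrak R)}
\newcommand{\HB}[1]{H^{\infty/2+#1}_{\mathrm{BRST}}(\g,\DR)}

\title{Vanishing and Embedding for\\ Chiralized Quiver Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

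\begin{document}
\maketitle

\begin{abstract}
An extended Nakajima quiver variety $\Mt$ has two chiralizations: the BRST reduction $\mathcal V$ of a free field algebra, and the algebra $\Dch$ obtained from a sheaf of $\hbar$-adic vertex superalgebras on $\Mt$. For five families of quivers, Coman, Shim, Yamazaki and Zhou showed that the BRST cohomology is zero in negative degrees and that $\mathcal V$ embeds in $\Dch$. We give a short proof which treats all five families at once. The geometric input, that the jet schemes of the zero fibre of the moment map are integral complete intersections, is deduced from one inequality of linear algebra. The proof uses no \'etale slices, no induction over quivers and no results on rational singularities.
\end{abstract}

\tableofcontents

\section{Introduction}

Vertex algebras obtained by BRST reduction of free fields appear on the boundary of three-dimensional $\mathcal N=4$ gauge theories \cite{CG}, and they can be regarded as chiral quantizations of Hamiltonian reductions. The reduction can also be carried out locally, which produces a sheaf of $\hbar$-adic vertex algebras. This was done for Slodowy varieties in \cite{AKM15}, for hypertoric varieties in \cite{Kuw}, for Hilbert schemes in \cite{AKM23}, and for extended quiver varieties in \cite{CSYZ23}. A basic question is whether the globally reduced algebra embeds in the sections of the sheaf.

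\subsection{Core mathematical results}

Let $Q$ be a quiver with Cartan matrix $\mathsf C$, gauge dimension $\mathbf v$ and framing dimension $\mathbf w$, and put $\g=\mathfrak{gl}(\mathbf v)$. We keep the conventions of \cite[Section 2.1]{CSYZ26}: the variety $\Mt$ is nonempty, and all $v_i\ge1$.\footnote{The first is a standing assumption there. The second is implicit there in taking the space $\mathcal Z$ of scalar matrices to have dimension $|Q_0|$.} The free field algebra $\DR$, its reduction $\mathcal V=\HB0$ and the algebra $\Dch$ are recalled in Section~\ref{sec:chiral}. Our purpose is to reprove the main theorem of \cite{CSYZ26}, in the precise form given in Section 6.2 of that paper.

\begin{thm}[Coman--Shim--Yamazaki--Zhou]\label{thm:main}
Suppose that $\mathbf w-\mathsf C\mathbf v\in\mathbb Z_{\ge0}^{Q_0}$, and that the quiver data lie in one of these families:
\begin{itemize}
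\item[(a)] totally negative quivers, meaning $\mathsf C_{ij}<0$ for all $i,j$;
\item[(b)] Dynkin quivers with $\sum_i(v_i-1)\le2$;
\item[(c)] the $A_1$ quiver;
\item[(d)] the Jordan quiver with $w\ge v$;
\item[(e)] arbitrary quivers with all $v_i=1$.
\end{itemize}
Then $\HB j=0$ for $j<0$, and the natural map $\mathcal V\to\Dch$ is injective.
\end{thm}

The main difficulty is to control the jet schemes $J_n\mt^{-1}(0)$ of the zero fibre of the extended moment map. In \cite{CSYZ26} this is done through Musta\c t\u a's criterion for rational singularities \cite{Mus}, by extending an induction of Budur \cite{Bud}. That argument needs Crawley-Boevey's flatness criterion and \'etale slices \cite{CB01,CB03}, dimension bounds for nilpotent cones, and an analysis of the auxiliary quivers of each family. The totally negative case is quoted from Vernet \cite{Ver}. The general criteria of Herbig, Schwarz and Seaton \cite{HSS} also proceed through slices and null cones. We replace all of this by the following statement, in which $\mathsf g_i$ is the number of loops at $i$.

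\begin{thm}\label{thm:jets}
Suppose that every node $i$ satisfies
\begin{equation}\label{eq:star}
w_i+\sum_{j\ne i}|\mathsf C_{ij}|\max\Big(1,\frac{v_j}2\Big)\ \ge\ (2-\mathsf g_i)\Big(v_i-\frac1{v_i}\Big).
\end{equation}
Then for every $n\ge0$ the scheme $J_n\mt^{-1}(0)$ is a reduced and irreducible complete intersection of codimension $(n+1)\dim\g$.
\end{thm}

Each of the five families satisfies \eqref{eq:star} by inspection. To prove Theorem~\ref{thm:jets} we use that the moment map is bilinear. This reduces the problem to bounding the loci of constant rank in a linear space of matrices over $\C[t]/(t^{n+1})$. A tangent vector to such a locus maps the kernel of the matrix into its image, and this gives inequalities between orders of vanishing in $t$. We add up these inequalities, weighted by squared matrix coefficients. The sum is evaluated by the quadratic Casimir operator and is the required bound.

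Several ideas here are borrowed. The link between stabilizer dimensions and the zero fibre of a moment map is standard; see \cite{CB01} and \cite[Section 2]{HSS}. The passage to rank loci is the symmetry of the geometric rank of a tensor \cite{KMZ}, and tangent spaces to rank loci were used in that setting in \cite{CM}. The weighted sum is the computation which shows that a tensor with scalar marginals is semistable \cite{KN}; compare \cite{Der}. To our knowledge, its use over truncated power series to bound jet schemes (Lemma~\ref{lem:key}) is new. The step from jets to BRST cohomology is the Koszul argument of \cite{KS,AKM15}, as in \cite{CSYZ26}. We apply it to the BRST complex and to one quotient complex, which gives the two assertions of Theorem~\ref{thm:main}.

For reductions without a Heisenberg factor, and under different hypotheses, isomorphisms with global sections have recently been obtained in \cite{ADS,AFM} from a faithfulness theorem for localization. We do not use those results.

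\subsection{Structure of the paper}

Section~\ref{sec:geom} fixes the classical notation. Section~\ref{sec:jets} proves Theorem~\ref{thm:jets} and checks \eqref{eq:star} for the five families. Section~\ref{sec:chiral} recalls the definitions of the two chiralizations, and Section~\ref{sec:global} proves vanishing and injectivity. From \cite{CSYZ23,CSYZ26} we take only the construction of the objects named in Theorem~\ref{thm:main}.

\section{Geometry of Quiver Varieties}\label{sec:geom}

Let $Q$ have nodes $Q_0$ and arrows $Q_1$. Its Cartan matrix has $\mathsf C_{ii}=2-2\mathsf g_i$, and for $i\ne j$ the number $-\mathsf C_{ij}$ counts the arrows joining $i$ and $j$ in either direction. Choose spaces $V_i,W_i$ of dimensions $v_i,w_i$. The group $G=\prod_i\mathrm{GL}(V_i)$ acts on
\[
R=\bigoplus_{i\in Q_0}\Hom(W_i,V_i)\oplus\bigoplus_{(i\to j)\in Q_1}\Hom(V_i,V_j).
\]
Its Lie algebra is $\g=\s\oplus\mathcal Z$, where $\s=\bigoplus_i\mathfrak{sl}(V_i)$ and $\mathcal Z$ is the centre. The extended moment map on $X=R\times R^*\times\mathcal Z$ is
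\[
\mt:X\to\g^*,\qquad \mt(x,p,z)(\xi)=p(\xi x)+\tr(z\xi).
\]
A point is stable if the images of the $W_i$ generate $\bigoplus_iV_i$ under the arrows of the doubled quiver. The extended quiver variety is $\Mt=\mt^{-1}(0)^{\mathrm{st}}/G$.

The equations indexed by $\xi\in\mathcal Z$ express $z$ as a polynomial in $(x,p)$, and those indexed by $\xi\in\s$ do not involve $z$. Hence there is an isomorphism of schemes
\begin{equation}\label{eq:Y}
\mt^{-1}(0)\cong Y:=\{(x,p)\in R\times R^*:\ p(\xi x)=0\text{ for all }\xi\in\s\}.
\end{equation}

The jet scheme $J_n\mt^{-1}(0)$ is cut out of the affine space $J_nX=X\otimes\C[t]/(t^{n+1})$ by the $(n+1)\dim\g$ coefficients of $\mt$. We consider two properties:
\begin{itemize}
\item[(CI)] for every $n$, the codimension of $J_n\mt^{-1}(0)$ in $J_nX$ is $(n+1)\dim\g$;
\item[(ICI)] (CI) holds, and every $J_n\mt^{-1}(0)$ is reduced and irreducible.
\end{itemize}

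\section{Jet Schemes of Moment Maps}\label{sec:jets}

Fix $m\ge1$. Write $A=\C[t]/(t^m)$, and $E_A=E\otimes A$ for a vector space $E$. All ranks and dimensions are taken over $\C$, and $\dim\emptyset=-\infty$.

\subsection{A rank estimate}\label{sec:rank}

In this subsection and the next, $\s$ and $R=R_0\oplus\dots\oplus R_l$ are any finite-dimensional Hermitian spaces, with the sum orthogonal. We are given a linear map $\s\to\End(R)$ whose image preserves each summand and kills $R_0$. We assume that there are numbers $\omega_1,\dots,\omega_l>0$ such that
\begin{gather}
\sum_\eta\eta^\dagger\eta=\sum_\eta\eta\eta^\dagger=\omega_\nu\,\mathrm{Id}\quad\text{on }R_\nu\quad(1\le\nu\le l),\label{eq:A}\\
\sum_{\nu=1}^l\omega_\nu^{-1}\tr_{R_\nu}(\zeta^\dagger\zeta)\ge2\|\zeta\|^2\quad\text{for all }\zeta\in\s.\label{eq:B}
\end{gather}
In \eqref{eq:A}, $\eta$ runs over an orthonormal basis of $\s$, and the sums do not depend on the choice of that basis. Elements of $\s_A$ act $A$-linearly on $R_A$.

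\begin{lem}\label{lem:key}
Let $\xi\in\s_A$ have constant term $\xi_0\ne0$, and put
\[
T=\{\zeta\in\s_A:\ \zeta(\ker\xi)\subset\im\xi\}.
\]
Then $\dim T<\rk\xi$.
\end{lem}

\begin{proof}
Let $E$ be a Hermitian space and $N\subset E_A$ an $A$-submodule. The spaces of leading coefficients
\[
N^j=\{e\in E:\ t^je\in N+t^{j+1}E_A\}\qquad(j\ge0)
\]
increase with $j$, equal $E$ for $j\ge m$, and satisfy $\dim N=\sum_{j<m}\dim N^j$. Choose an orthonormal basis of $E$ such that each $N^j$ is spanned by basis vectors. For a basis vector $e$, let $o(e)\in\{0,\dots,m\}$ be the least $j$ with $e\in N^j$. Then
\begin{equation}\label{eq:dim}
\dim N=\sum_e\big(m-o(e)\big),\qquad\codim N=\sum_eo(e).
\end{equation}

Choose such a basis $\{\eta\}$ of $\s$ for the submodule $T$. Fix $\nu\ge1$, and let $K$, $I$ and $r_\nu$ be the kernel, image and rank of $\xi$ on $(R_\nu)_A$. Choose such bases $\{x\}$ and $\{y\}$ of $R_\nu$ for $K$ and for $I$ respectively. Since $TK\subset I$, multiplying leading terms gives $T^iK^j\subset I^{i+j}$. So $\langle\eta x,y\rangle\ne0$ implies $o(y)\le o(\eta)+o(x)$, which we write as
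\begin{equation}\label{eq:orders}
m-o(\eta)\le o(x)+\big(m-o(y)\big).
\end{equation}
Multiply \eqref{eq:orders} by $P=|\langle\eta x,y\rangle|^2$ and sum over all triples $(\eta,x,y)$. By \eqref{eq:A},
\[
\sum_{x,y}P=\tr_{R_\nu}(\eta^\dagger\eta),\quad
\sum_{\eta,y}P=\sum_\eta\|\eta x\|^2=\omega_\nu,\quad
\sum_{\eta,x}P=\sum_\eta\|\eta^\dagger y\|^2=\omega_\nu.
\]
Using \eqref{eq:dim}, we obtain
\begin{equation}\label{eq:sum}
\sum_\eta\big(m-o(\eta)\big)\tr_{R_\nu}(\eta^\dagger\eta)\le\omega_\nu(\codim K+\dim I)=2\omega_\nu r_\nu.
\end{equation}

By \eqref{eq:B}, $\xi_0$ is nonzero on some $R_\nu$. For this $\nu$ the inequality \eqref{eq:sum} is strict. Indeed, take a basis vector $x$ with $\xi_0x\ne0$. As $\xi_0$ kills $K^j$ for $j<m$, we have $o(x)=m$. As $\xi_0x\in I^0$, some $y$ with $o(y)=0$ has $\langle\xi_0x,y\rangle\ne0$, and then $\langle\eta x,y\rangle\ne0$ for some $\eta$. For this triple the left side of \eqref{eq:orders} is at most $m$ and the right side is $2m$.

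Now divide \eqref{eq:sum} by $\omega_\nu$ and sum over $\nu$. By \eqref{eq:B} and \eqref{eq:dim}, this gives $2\dim T<2\sum_\nu r_\nu=2\rk\xi$.
\end{proof}

\begin{lem}\label{lem:strata}
For every $r\ge0$, the set $Z_r$ of nonzero $\xi\in\s_A$ of rank $r$ has dimension less than $r$.
\end{lem}

\begin{proof}
Partition $Z_r$ according to the order $k$ of $\xi$ in $t$. Division by $t^k$ preserves the rank if $A$ is replaced by $\C[t]/(t^{m-k})$, so it is enough to treat the piece with $k=0$. Give it the reduced structure, and let $\zeta$ be a tangent vector at a smooth point $\xi$. Choose a holomorphic curve $\xi(\epsilon)$ in this piece, passing through $\xi$ with velocity $\zeta$. The rank is constant along the curve, so any $x\in\ker\xi$ extends to a holomorphic family with $\xi(\epsilon)x(\epsilon)=0$. Differentiating gives $\zeta x=-\xi x'(0)$. Thus the tangent space lies in $T$, and Lemma~\ref{lem:key} applies.
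\end{proof}

\subsection{Conditions for integrality of jet schemes}

\begin{thm}\label{thm:general}
Assume \eqref{eq:A} and \eqref{eq:B}, and define $Y$ as in \eqref{eq:Y}. Then $J_nY$ is reduced and irreducible of dimension $(n+1)(2\dim R-\dim\s)$ for all $n\ge0$.
\end{thm}

\begin{proof}
Take $m=n+1$, and put $D=\dim R_A$ and $s=\dim\s_A$. The coefficient of $t^n$ identifies $(R^*)_A$ with the dual space $(R_A)^*$. Then $J_nY\subset R_A\times(R_A)^*$ is defined by the $s$ equations $p(\xi x)=0$, with $\xi$ in a basis of $\s_A$. So each of its components has dimension at least $2D-s$.

The set of pairs $(\xi,x)$ with $\xi\ne0$ and $\xi x=0$ has dimension less than $D$: its fibres over $Z_r$ have dimension $D-r$, and $\dim Z_r<r$ by Lemma~\ref{lem:strata}. Let $O_k\subset R_A$ be the locus of those $x$ for which $\{\xi\in\s_A:\xi x=0\}$ has dimension $k$. Projecting the same set of pairs to $R_A$ gives
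\[
\dim O_k+k<D\qquad(k\ge1).
\]
In particular $O_0$ is open and dense.

The fibre of $J_nY\to R_A$ over a point of $O_k$ is a linear space of dimension $D-s+k$. Over $O_0$ the equations are linearly independent in $p$, so this part of the scheme $J_nY$ is a vector bundle. It is smooth and irreducible of dimension $2D-s$. The remaining part has smaller dimension and contains no component. Thus $J_nY$ is an irreducible, generically reduced complete intersection. A complete intersection has no embedded components, so $J_nY$ is reduced.
\end{proof}

\subsection{Quiver setting and examples}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
We have $2\dim R-\dim\s=\dim X-\dim\g$. By \eqref{eq:Y} and Theorem~\ref{thm:general}, it therefore suffices to verify \eqref{eq:A} and \eqref{eq:B} for $\s=\bigoplus_i\mathfrak{sl}(V_i)$.

Choose Hermitian metrics on the $V_i$ and $W_i$, and give $R$ the induced metric. Put
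\[
k_i=v_i-\frac1{v_i},\qquad|\zeta_i|^2=\tr_{V_i}(\zeta_i^\dagger\zeta_i),\qquad\|\zeta\|^2=\sum_ik_i|\zeta_i|^2.
\]
This is a norm on $\s$, since $k_i>0$ whenever $\mathfrak{sl}(V_i)\ne0$. Each $\mathfrak{sl}(V_i)$ has an orthonormal basis of Hermitian matrices, and these act on $R$ by self-adjoint operators. So both sums in \eqref{eq:A} equal the Casimir operator $\sum\eta^2$. For the trace form, the Casimir operator of $\mathfrak{sl}(V_i)$ is $k_i$ on $V_i$ and $V_i^*$, and $2v_i$ on the adjoint representation. For our norm these values are divided by $k_i$.

Split the summand of each loop as $\C\oplus\mathfrak{sl}(V_i)$, and collect in $R_0$ the summands on which $\s$ acts trivially. The others are listed below; in the middle rows $i\ne j$, and the arrow may have either direction.
\[
\begin{array}{l|c|c}
\text{summand }R_\nu\ \ (v_i\ge2)&\omega_\nu&\tr_{R_\nu}(\zeta^\dagger\zeta)\\ \hline
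\text{framing at }i&1&w_i|\zeta_i|^2\\
\text{arrow joining }i,j\text{ with }v_j=1&1&|\zeta_i|^2\\
\text{arrow joining }i,j\text{ with }v_j\ge2&2&v_j|\zeta_i|^2+v_i|\zeta_j|^2\\
\text{traceless part of a loop at }i&2v_i/k_i&2v_i|\zeta_i|^2
\end{array}
\]
The last column has no cross terms because $\tr\zeta_i=0$. The coefficient of $|\zeta_i|^2$ on the left of \eqref{eq:B} is therefore
\[
w_i+\sum_{j\ne i}|\mathsf C_{ij}|\max(1,v_j/2)+\mathsf g_ik_i,
\]
and \eqref{eq:star} says that this is at least $2k_i$.
\end{proof}

\begin{lem}\label{lem:families}
The quiver data in Theorem~\ref{thm:main} satisfy \eqref{eq:star}.
\end{lem}

\begin{proof}
The right side of \eqref{eq:star} is at most $0$ if $\mathsf g_i\ge2$ or $v_i=1$. This settles (a) and (e). In (c) we have $\mathsf g=0$ and $w\ge2v$. In (d) we have $\mathsf g=1$ and $w\ge v$.

In (b), consider a node with $v_i\ge2$. The hypothesis $\mathbf w-\mathsf C\mathbf v\ge0$ reads $w_i+\sum_{j\ne i}|\mathsf C_{ij}|v_j\ge2v_i$. If all other nodes have dimension $1$, this implies \eqref{eq:star}. Otherwise $v_i=v_j=2$ for one $j\ne i$, and all remaining nodes have dimension $1$. Since $|\mathsf C_{ij}|\le1$, the left side of \eqref{eq:star} is then at least $4-1=3$, and the right side equals $3$.
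\end{proof}

\section{Chiralization of Quiver Varieties}\label{sec:chiral}

We recall the constructions of \cite{CSYZ23} and \cite[Sections 4 and 5]{CSYZ26}, keeping $\hbar$ as a polynomial variable in the global one. From now on $\mathbf u=\mathbf w-\mathsf C\mathbf v$ has nonnegative entries.

\subsection{BRST reduction}

The generating fields are:
\begin{itemize}
\item even fields $\beta,\gamma$ and $h_i$, the linear coordinates on $R\times R^*$ and on $\mathcal Z$;
\item odd fields $\Phi,\Psi$, the linear coordinates on $\Pi T^*\bigoplus_i\Hom(\C^{u_i},V_i)$;
\item odd ghosts $\mathsf b^\alpha,\mathsf c_\alpha$, indexed by a basis of $\g$, of cohomological degrees $-1$ and $1$.
\end{itemize}
The fields in the first two items have cohomological degree $0$ and are coordinates on the extended representation superspace $\mathfrak R$. Dual pairs $\beta\gamma$, $\Phi\Psi$ and $\mathsf{bc}$ have contraction $\hbar/(z-w)$, and $h_i(z)h_j(w)\sim\hbar^2\mathsf C_{ij}/(z-w)^2$. At $\hbar=1$ the fields other than the ghosts generate $\DR$.

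Let $\widetilde B$ be the free supercommutative algebra on all these fields and their derivatives. Normal ordering identifies the vertex superalgebra which they generate with $\widetilde B[\hbar]$, and products are computed by Wick's formula. The chiral moment map has components $J^\alpha=\mt^\alpha+(\Phi\Psi)$. Here $\mt^\alpha$ are the components of $\mt$, and a bracket such as $(\Phi\Psi)$ denotes a bilinear expression in the indicated fields, whose coefficients will not matter. With the ghost currents $J^\alpha_{\mathsf{bc}}=(\mathsf{cb})$, the BRST differential is
\[
\mathcal Q=\hbar^{-1}\Big(\sum_\alpha\mathsf c_\alpha\big(J^\alpha+\tfrac12J^\alpha_{\mathsf{bc}}\big)\Big)_{(0)}.
\]

The relative complex is the joint kernel of the operators $\mathsf b^\alpha_{(0)}$ and $(J^\alpha+J^\alpha_{\mathsf{bc}})_{(0)}$. The first is $\hbar\,\partial/\partial\mathsf c_\alpha$. The second is $\hbar$ times the natural action of $\g$ by derivations, because double contractions and contractions with $h_i$ contribute no residue. So the relative complex is
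\[
C=B^G[\hbar],
\]
where $B\subset\widetilde B$ is generated by all the variables except the undifferentiated $\mathsf c_\alpha$. By definition, $\HB j$ is the $j$-th cohomology of $C/(\hbar-1)C$.

Give weight $1$ to $\beta,\gamma,\Phi,\Psi$, weight $2$ to $h_i,\mathsf b,\hbar$, and weight $0$ to $\mathsf c$ and $\partial$. The contractions and $\mathcal Q$ preserve weight. Thus $H^j(C)$ is a nonnegatively graded $\C[\hbar]$-module, and
\begin{equation}\label{eq:sep}
\bigcap_{k\ge0}\hbar^kH^j(C)=0.
\end{equation}
On any graded $\C[\hbar]$-module in which $\hbar$ has positive weight, $\hbar-1$ is injective, as one sees from the component of lowest weight. The long exact sequence for multiplication by $\hbar-1$ on $C$ therefore gives
\begin{equation}\label{eq:spec}
\HB j=H^j(C)/(\hbar-1)H^j(C).
\end{equation}

\subsection{The sheaf of \texorpdfstring{$\hbar$}{h}-adic vertex superalgebras}

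A nonempty $G$-stable affine open subset of the vector space $X$ has the form $X_f=\{f\ne0\}$ for a semi-invariant polynomial $f$. Wick's formula extends to $\widetilde B[f^{-1}][\![\hbar]\!]$. As above, the relative complex over $X_f$ is
\[
C_f=(B_f)^G[\![\hbar]\!],\qquad B_f=B[f^{-1}].
\]
It contains $C$ as a subcomplex. The sheaf $\mathscr D^{\mathrm{ch}}_{\Mt,\hbar}$ is the sheafification of the presheaf which assigns $H^0(C_f)$ to $(X_f\cap\mt^{-1}(0))/G$, for $X_f$ inside the stable locus.

The construction is equivariant for a one-dimensional torus $\mathbb S$, which rescales the variables and gives $\hbar$ positive weight. The precise weights will not matter. Let $\Gamma_{\mathrm{fin}}$ be the direct sum of the $\mathbb S$-weight spaces in the global sections of the sheaf. Then $\Dch=\Gamma_{\mathrm{fin}}/(\hbar-1)\Gamma_{\mathrm{fin}}$. The inclusions $C\subset C_f$ induce an $\mathbb S$-equivariant map
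\[
\rho:H^0(C)\longrightarrow\Gamma_{\mathrm{fin}},
\]
and the natural map $\mathcal V\to\Dch$ is its reduction modulo $\hbar-1$.

\section{Vertex Superalgebra of Global Sections}\label{sec:global}

\subsection{Vanishing in negative degrees}

We begin with the semiclassical statement.

\begin{lem}\label{lem:koszul}
Assume {\rm(CI)}. Then $C/\hbar C=B^G$ has no cohomology in negative degrees. If {\rm(ICI)} holds and $X_f$ meets $\mt^{-1}(0)$, the same is true of the quotient complex $(B_f)^G/B^G$.
\end{lem}

\begin{proof}
Modulo $\hbar$, only single contractions of dual pairs contribute to $\mathcal Q$. So $\mathcal Q$ reduces to a $G$-equivariant odd derivation $d$ of $\widetilde B$, commuting with $\partial$, such that
\[
d\mathsf b^\alpha=\mt^\alpha+(\Phi\Psi)+(\mathsf{cb}),\qquad dh_i=0,\qquad
d\varphi=(\mathsf c\varphi)\quad(\varphi=\beta,\gamma,\Phi,\Psi,\mathsf c).
\]
It preserves the ideal generated by the undifferentiated $\mathsf c_\alpha$. Hence it induces a differential on the quotient, which we identify with $B$, and likewise on $B_f$. On $G$-invariants these are the differentials of $C/\hbar C$ and $C_f/\hbar C_f$.

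Let $B_n\subset B$ be the subcomplex generated by derivatives of order at most $n$. Direct limits are exact, and so is taking invariants of the reductive group $G$. It is therefore enough to show that $B_n$ and $B_n[f^{-1}]/B_n$ have no negative cohomology. Write
\[
B_n=\C[J_nX]\otimes\Lambda(\partial^k\mathsf b^\alpha:k\le n)\otimes\Lambda_n,
\]
where $\Lambda_n$ is the exterior algebra on the variables of types $\Phi,\Psi,\mathsf c$. It is finite-dimensional and lies in nonnegative cohomological degrees. Polynomial degree in $\Lambda_n$ defines a finite decreasing filtration on both complexes. The associated graded differential $\delta$ sends $\partial^k\mathsf b^\alpha$ to $\partial^k\mt^\alpha$ and kills the other generators. As the filtration is finite, it suffices to prove the vanishing for $\delta$.

Now $\delta$ is the Koszul differential of the equations of $J_n\mt^{-1}(0)$. Let $\mathcal O_n$ be the coordinate ring of this scheme. By (CI) the Koszul complex is a resolution of $\mathcal O_n$, so
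\[
H(B_n,\delta)=\mathcal O_n\otimes\Lambda_n,\qquad H(B_n[f^{-1}],\delta)=\mathcal O_n[f^{-1}]\otimes\Lambda_n.
\]
Both lie in nonnegative degrees, which proves the first assertion. Under the further hypotheses, $\mathcal O_n$ is a domain, and $f$ is nonzero in it because $f$ is nonzero at a constant jet. So the first group injects into the second. The $\delta$-cohomology of $B_n[f^{-1}]/B_n$ is then the cokernel, which also lies in nonnegative degrees.
\end{proof}

\begin{thm}\label{thm:vanishing}
If {\rm(CI)} holds, then $\HB j=0$ for $j<0$.
\end{thm}

\begin{proof}
For $j<0$, Lemma~\ref{lem:koszul} gives an exact sequence
\[
H^j(C)\xrightarrow{\ \hbar\ }H^j(C)\longrightarrow H^j(C/\hbar C)=0.
\]
So $H^j(C)=0$ by \eqref{eq:sep}, and we conclude by \eqref{eq:spec}.
\end{proof}

\subsection{Vertex superalgebra maps}

\begin{thm}\label{thm:injective}
If {\rm(ICI)} holds, then $\mathcal V\to\Dch$ is injective.
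\end{thm}

\begin{proof}
Suppose that $X_f$ meets $\mt^{-1}(0)$, and put $E=C_f/C$. Multiplication by $\hbar$ is injective on $E$, with cokernel $(B_f)^G/B^G$. By Lemma~\ref{lem:koszul}, $H^{-1}(E)=\hbar H^{-1}(E)$. In the exact sequence
\[
H^{-1}(E)\longrightarrow H^0(C)\longrightarrow H^0(C_f),
\]
the image of the first map thus lies in $\bigcap_k\hbar^kH^0(C)=0$. So the second map is injective.

A class in $\ker\rho$ has zero germ at any chosen point of the nonempty variety $\Mt$. It therefore vanishes in $H^0(C_f)$ for some $X_f$ meeting $\mt^{-1}(0)$, and so it is zero. Hence $\rho$ is injective. The cokernel of $\rho$ is graded by $\mathbb S$, so $\hbar-1$ is injective on it. By the snake lemma, $\rho$ remains injective modulo $\hbar-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:families} gives \eqref{eq:star}, and Theorem~\ref{thm:jets} then gives (ICI). Apply Theorems~\ref{thm:vanishing} and~\ref{thm:injective}.
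\end{proof}

The same proof applies to all quiver data satisfying $\mathbf w-\mathsf C\mathbf v\ge0$ and \eqref{eq:star}.

\begin{remark}
In \cite{CSYZ26}, vanishing is also stated under the hypothesis $(\widetilde P_2)$ that all $J_n\mt$ are flat. Injectivity is also stated under the hypothesis $(\widetilde P_1)$ that $\mt$ is flat and $\mt^{-1}(0)$ is integral with rational singularities. These forms follow as well. Property $(\widetilde P_2)$ implies (CI) by the dimension formula for flat maps. By \cite[Theorem 0.1, Propositions 1.4 and 1.5]{Mus}, an integral local complete intersection $Y$ over $\C$ has rational singularities if and only if all $J_nY$ are irreducible, and in that case $J_nY$ is reduced of dimension $(n+1)\dim Y$. So $(\widetilde P_1)$ implies (ICI). In the other direction, the same result shows that $\mt^{-1}(0)$ has rational singularities whenever \eqref{eq:star} holds.
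\end{remark}

\begin{thebibliography}{CSYZ26}

\bibitem[ADS26]{ADS} T.~Arakawa, X.~Dai and B.~Song, \emph{Faithful localization of vertex algebra modules}, arXiv:2610.34953.

\bibitem[AFM26]{AFM} T.~Arakawa, A.~E.~V.~Ferrari and S.~M\"oller, \emph{Vertex superalgebras for hypertoric varieties and 3d abelian gauge theories}, arXiv:2606.24708.

\bibitem[AKM15]{AKM15} T.~Arakawa, T.~Kuwabara and F.~Malikov, \emph{Localization of affine W-algebras}, Comm. Math. Phys. 335 (2015), 143--182.

\bibitem[AKM23]{AKM23} T.~Arakawa, T.~Kuwabara and S.~M\"oller, \emph{Hilbert schemes of points in the plane and quasi-lisse vertex algebras with $\mathcal N=4$ symmetry}, arXiv:2309.17308.

\bibitem[Bud21]{Bud} N.~Budur, \emph{Rational singularities, quiver moment maps, and representations of surface groups}, Int. Math. Res. Not. (2021), arXiv:1809.05180.

\bibitem[CB01]{CB01} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001), 257--293.

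\bibitem[CB03]{CB03} W.~Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003), 55--79.

\bibitem[CG19]{CG} K.~Costello and D.~Gaiotto, \emph{Vertex operator algebras and 3d $\mathcal N=4$ gauge theories}, JHEP 05 (2019), 018.

\bibitem[CM21]{CM} A.~Cohen and G.~Moshkovitz, \emph{Structure vs.\ randomness for bilinear maps}, arXiv:2102.04657.

\bibitem[CSYZ23]{CSYZ23} I.~Coman, M.~Shim, M.~Yamazaki and Y.~Zhou, \emph{Affine $\mathcal W$-algebras and Miura maps from 3d $\mathcal N=4$ non-Abelian quiver gauge theories}, arXiv:2312.13363.

\bibitem[CSYZ26]{CSYZ26} I.~Coman, M.~Shim, M.~Yamazaki and Y.~Zhou, \emph{Chiralization of quiver varieties}, arXiv:2606.23807.

\bibitem[Der20]{Der} H.~Derksen, \emph{The $G$-stable rank for tensors}, arXiv:2002.08435.

\bibitem[HSS24]{HSS} H.-C.~Herbig, G.~W.~Schwarz and C.~Seaton, \emph{When does the zero fiber of the moment map have rational singularities?}, Geom. Topol. 28 (2024), 3475--3510.

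\bibitem[KMZ20]{KMZ} S.~Kopparty, G.~Moshkovitz and J.~Zuiddam, \emph{Geometric rank of tensors and subrank of matrix multiplication}, arXiv:2002.09472.

\bibitem[KN79]{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer (1979), 233--243.

\bibitem[KS87]{KS} B.~Kostant and S.~Sternberg, \emph{Symplectic reduction, BRS cohomology, and infinite-dimensional Clifford algebras}, Ann. Physics 176 (1987), 49--113.

\bibitem[Kuw21]{Kuw} T.~Kuwabara, \emph{Vertex algebras associated with hypertoric varieties}, Int. Math. Res. Not. (2021).

\bibitem[Mus01]{Mus} M.~Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001), 397--424.

\bibitem[Ver24]{Ver} T.~Vernet, \emph{Rational singularities for moment maps of totally negative quivers}, Transform. Groups (2024), doi:10.1007/s00031-024-09873-0.

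\end{thebibliography}

\end{document}
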